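# Geophylogenies with Few Leader Crossings: Tight Bounds and an Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geophylogeny is drawn by placing a rooted binary tree with $n$ leaves above a map and joining each leaf to its site by a leader. Minimizing the number of leader crossings is NP-hard, and the fastest known test for a crossing-free drawing takes $O(n^5)$ time. We decide whether $k$ crossings suffice in $2^{O(\sqrt k\log k)}n^3$ time, for both straight leaders and po-leaders. For straight leaders we prove that this dependence on $k$, including the logarithm, is optimal under the Exponential Time Hypothesis. For po-leaders our bounds differ by a factor of $\log k$ in the exponent. We also give a quasi-polynomial-time approximation scheme for both leader types.

## 1 Introduction

A *geophylogeny* combines a rooted binary phylogenetic tree on $n$ taxa with a map on which every taxon has a *site*. In a drawing with *external labeling*, the tree is drawn without crossings above the map, and a *leader* joins each leaf to its site. An *s-leader* is a straight segment. A *po-leader* runs horizontally from the site and then vertically to the leaf. We may swap the two children of any inner vertex, and we want as few leader crossings as possible.

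**Labeling Geophylogenies.** Klawitter, Klesen, Scholl, van Dijk, and Zaft [1] formalized this problem and proved it NP-hard for both leader types. They recognize crossing-free instances in $O(n^6)$ time and solve the general problem in $O(2^u(u^2+n^3))$ time. Here $u$ counts the *undecided pairs* of sites, in which the leader of one site can pass the other on either side. This parameter can be quadratic in $n$ even if no crossing is needed.

Depian, van Dijk, and Nöllenburg [2] recently improved the crossing-free test for s-leaders to $O(n^5)$ time. They use the known fact [3] that the leader of the lowest site splits a crossing-free drawing into independent parts. Van Dijk, Speckmann, and Steenkamer [4] study a more flexible drawing model. We know of no earlier polynomial-time algorithm for any fixed positive number of crossings. Nor do we know of an approximation guarantee, which [1] suggests as future work.

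**Further Related Work.** Crossing minimization in binary tanglegrams is fixed-parameter tractable (FPT) in the number of crossings [5], but has no constant-factor approximation under the Unique Games Conjecture [6]. Subexponential FPT algorithms are known for drawings on few layers [7, 8]. In these problems, crossings depend only on relative orders. In a geophylogeny they also depend on the exact positions of the leaves.

Several ideas below come from earlier work. From [1] we take dynamic programming over subtrees and their positions, the thresholds of Section 2, and gadgets with sites on a vertical line. Grouping a 3-coloring instance to gain a logarithm in an exponent is due to Cygan et al. [9]. Guessing a sample and then computing best responses is known from free games [10].

**Results and Contribution.** Our main result determines the parameterized complexity of crossing minimization with s-leaders. A drawing with at most $k$ crossings can be found in $2^{O(\sqrt k\log k)}n^3$ time, while time $2^{o(\sqrt k\log k)}n^{O(1)}$ would refute the Exponential Time Hypothesis (ETH) [11]. The algorithm also handles po-leaders, for which we only exclude time $2^{o(\sqrt k)}n^{O(1)}$. For $k=0$ it improves the running times of [1, 2] to $O(n^3)$. We further replace the parameter $u$ by a smaller one, and we compute a $(1+\varepsilon)$-approximation in quasi-polynomial time.

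## 2 Definitions and Notation

Let $T$ be the tree, $T(v)$ the subtree rooted at $v$, and $S_v$ the set of its leaves. We identify each leaf with its site. The sites are distinct points below the line $y=0$. The leaves are placed on this line at the *positions* $[n]=\{1,\dots,n\}$. For po-leaders we make the usual assumption that the sites have distinct y-coordinates. We write $r\prec q$ if $r$ is *lower* than $q$, with ties broken arbitrarily.

A *rotation* of an inner vertex is an order of its two children. The rotations determine the *leaf order* $\pi$, which maps leaves to positions. The *offset* of $v$ is the leftmost position of a leaf of $S_v$. Two leaders *cross* if they share a point.

For $r\prec q$ we define a *threshold* $\theta(r,q)$. For po-leaders it is the x-coordinate of $q$. For s-leaders it is the x-coordinate at which the ray from $r$ through $q$ meets $y=0$. If this ray is horizontal, the threshold is $+\infty$ or $-\infty$ according to its direction. For $x\in[n]$ put
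$$\delta_{r,x}(q)=\operatorname{sgn}(\theta(r,q)-x).$$
This sign says whether $q$ lies left of, on, or right of the leader from $r$ to position $x$. It is monotone in $x$. Running times count arithmetic operations, and we locate all thresholds among the positions in advance.

**Lemma 1.** *The leaders of $r\prec q$ cross if and only if $\delta_{r,\pi(r)}(q)\neq\operatorname{sgn}(\pi(q)-\pi(r))$. Equivalently, they cross if and only if $\pi(r)$ lies in the closed interval between $\theta(r,q)$ and $\pi(q)$.*

*Proof.* Two s-leaders both span the strip between the height of $q$ and $y=0$. They are disjoint exactly if they meet the two boundaries of the strip in the same strict order. Two po-leaders meet exactly if the horizontal segment of $q$ meets the vertical segment of $r$. ∎

For $q\notin S_v$, the sign $\operatorname{sgn}(\pi(q)-\pi(r))$ is the same for all $r\in S_v$. We call it the *side* of $q$ at $v$.

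## 3 Minimizing Leader Crossings

We prove the following, in this order.

1. ETH excludes time $2^{o(\sqrt k\log k)}n^{O(1)}$ for s-leaders and $2^{o(\sqrt k)}n^{O(1)}$ for po-leaders (Section 3.1).
2. It suffices to parameterize by the number of sites that a leader can pass on either side (Section 3.2).
3. A drawing with at most $k$ crossings can be found in $2^{O(\sqrt k\log k)}n^3$ time (Section 3.3).
4. There is a quasi-polynomial-time approximation scheme (Section 3.4).

### 3.1 Hardness

Unless ETH fails, there is a $c>0$ such that 3-Coloring on $N$-vertex graphs of maximum degree four cannot be solved in $2^{cN}N^{O(1)}$ time [9, Lemma 1]. We reduce from this problem. The reduction in [1] allows quadratically many crossings, which corresponds to the exponent $\sqrt k$. To gain a logarithm, we let the position of a single leader carry $\Theta(\log N)$ bits.

**Theorem 2.** *Unless ETH fails, one cannot decide whether a geophylogeny on $n$ taxa has a drawing with at most $k$ crossings in $2^{o(\sqrt k\log k)}n^{O(1)}$ time for s-leaders, or in $2^{o(\sqrt k)}n^{O(1)}$ time for po-leaders.*

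*Proof.* Let $H$ be a graph of maximum degree four without isolated vertices, and let its number $N$ of vertices be large. It suffices to construct in polynomial time an equivalent instance with $k=O(N^2/\log^2N)$ for s-leaders and $k=O(N^2)$ for po-leaders.

For s-leaders put $b=\lfloor\frac14\log_6N\rfloor$ and $g=\lceil N^{1/4}\rceil$. For po-leaders put $b=g=1$. Let $M=6^b$.

**Constraint Network.** We first translate $H$ into *wires* and *constraints*. A wire $e$ takes values in $[D_e]$ and belongs to exactly one *left* and one *right* constraint. A constraint $C$ is a list of $M$ tuples, each of which assigns values to the $d_C$ wires of $C$.

Partition $V(H)$ into $g$ nonempty *groups* of $O(N/g)$ vertices. For every two groups, possibly equal, split the edges between them into as few *packets* of at most $b$ edges as possible. This gives $p\le 2N/b+g^2$ packets.

A packet of $b'$ edges has two *ends*. Each end lists one endpoint of every edge, all from the same group. For each end we create $b'$ *color wires* with three values, one per listed endpoint. We also create a *word wire*, whose $3^{b'}$ values stand for sequences of colors. The constraints are as follows.

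- For each vertex, a left constraint requires its color wires to be equal.
- For each end, a right constraint requires the word wire to spell the values of the color wires.
- For each packet, a left constraint, called a *link*, requires the two words to differ in every coordinate.

These constraints have $3$, $3^{b'}$, and $6^{b'}$ tuples, which we repeat equally often to obtain $M$ tuples. In each constraint, every value of a wire $e$ then occurs exactly $M/D_e$ times. Finally, we give each wire $e$ a *twin* in the same two constraints. A tuple that assigns $w$ to $e$ assigns $D_e+1-w$ to the twin.

A *selection* picks one tuple per constraint. It gives each wire a value $w_e^-$ from its left constraint and a value $w_e^+$ from its right constraint. If $w_e^+\le w_e^-$ for all wires, then the twins force equality everywhere. Hence such a selection exists if and only if $H$ is 3-colorable.

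We have $D_e\le M$, $d_C=O(b)$, and $\sum_C d_C=O(N)$. Links have $d_C=4$. Every wire and every constraint other than a link belongs to one group, and each group has $O(N/g)$ wires.

**Tree.** To *hang* trees $Y_1,Y_2,\dots$ on a tree $X$ means to form $(\cdots((X,Y_1),Y_2)\cdots)$. Later trees are called *outer*. A *caterpillar* consists of single leaves hung on a leaf. A *wall* consists of two caterpillars with $K$ leaves each, its *halves*, joined at a root. To *enclose* $X$ means to form $(W,(X,W'))$ with two new walls $W,W'$.

The gadget of a wire $e$ starts as $((r_e^-,W),(W',r_e^+))$. We call the leaves $r_e^-,r_e^+$ *probes* and the new walls $W,W'$ its *inner walls*. We hang $D_e-1$ leaves, called *pads*, on this tree and enclose the result.

To *wrap* a constraint $C$ around a tree $X$, we hang one caterpillar per tuple on $X$ and enclose the result. Each such caterpillar, which we also call a tuple, has one leaf for each wire of $C$. These leaves are called *markers*.

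For each group, we join its wire gadgets in an arbitrary binary tree and wrap its constraints around this tree one after another. We then join the trees of all groups and wrap the links around the result. This defines $T$.

Leaves outside walls are *light*. The number $n_0$ of light leaves and the number $m$ of walls do not depend on $K$. We set $K=n_0^2+mM$.

**Windows.** In the *reference order* all trees are drawn as written, with all pads on the right. A left constraint has one tuple on the right and the others on the left. For a right constraint this is mirrored.

A *gap* is the space between consecutive walls. Each constraint has a *home gap* with $M-1$ tuples and an *away gap* with one tuple. Each wire has a left gap containing $r_e^-$, an empty middle gap, and a right gap containing $r_e^+$. Let $\lambda_e^\pm+1$ be the position of $r_e^\pm$ in the reference order.

Every gap gets a *window*, an interval with half-integer endpoints. The left and right gaps of $e$ get $[\lambda_e^\pm+\frac12,\ \lambda_e^\pm+D_e+\frac12]$. Every other gap gets the interval between its two walls in the reference order, which is a single point if the gap is empty. The windows cut $[\frac12,n+\frac12]$ into one *zone* per wall. Each zone contains between $2K-M$ and $2K$ positions.

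A leaf order is *regular* if the walls appear as in the reference order, no probe is in a middle gap, and every constraint has exactly one tuple in its away gap. In a regular order the gadgets look as follows, where $W$ denotes a wall:
$$\text{wire:}\quad W\ \ \text{pads}\ \ r_e^-\ \ W\ \ W\ \ r_e^+\ \ \text{pads}\ \ W,$$
$$\text{left constraint:}\quad W\ \ (M-1\text{ tuples})\ \ X\ \ (1\text{ tuple})\ \ W.$$
The away tuples form a selection, and each wire gadget occupies the same positions as in the reference order. If $z_e-1$ pads of $e$ are on the left, its probes are at $\lambda_e^\pm+z_e$. Every light leaf lies in the window of its gap. Every combination of a selection and of values $z_e\in[D_e]$ occurs.

**Sites.** For a constraint $C$, let $a_C$ be the endpoint of its home window that faces the wrapped tree. For each wire $e$ of $C$, we form a *layer* from the $M$ markers of $C$ for $e$ and one probe. The probe is $r_e^-$ if $C$ is a left constraint, and $r_e^+$ otherwise. If the $j$-th tuple assigns $w$ to $e$, then its marker has the *target*
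$$\lambda_e^-+w+\varphi\quad\text{if $C$ is left},\qquad \lambda_e^++w-1+\varphi\quad\text{if $C$ is right}.$$
Here $\varphi=j/(M+1)$ on original wires and $\varphi=1-j/(M+1)$ on twins.

We order the sites from bottom to top as follows.

- First come the layers, one after another. Layers of constraints wrapped later are lower.
- Then come the pads.
- Last come the walls, from right to left.

Within a layer the probe is lowest, and markers whose targets are farther from $a_C$ are lower. Thus twin layers order the tuples in opposite ways. In every caterpillar, and among the pads of a wire, we let outer leaves be lower.

Every site also gets an *anchor*:

| site | anchor |
|---|---|
| in the left (right) half of a wall | left (right) endpoint of the wall's zone |
| pad of $e$ | $\lambda_e^-+D_e+\frac12$ |
| probe in a layer of $C$ | $a_C$ |
| marker of $C$ | $a_C$ for s-leaders, its target for po-leaders |

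Call $r\prec q$ a *special pair* if $q$ is a marker and $r$ is the probe of its layer. We place the sites so that the following holds.

(∗) *For a special pair, $\theta(r,q)$ is the target of $q$. For every other pair, $\theta(r,q)$ lies strictly between the same two consecutive integers as the anchor of $q$.*

For po-leaders we use the anchors as x-coordinates. For s-leaders, call each layer, each pad, and each wall leaf a *level*. Give the $j$-th level from the bottom the height $y_j=-(20n)^{-j}$. A pad or wall leaf with anchor $a$ is placed at $(a,y_j)$. In a layer of a left (right) constraint $C$, the probe is placed at $(a_C-\frac14,y_j)$ (respectively $(a_C+\frac14,y_j)$). A marker whose target is at distance $\Delta\ge1$ from $a_C$ is placed at
$$\Bigl(a_C,\ y_j\,\frac{\Delta}{\Delta+1/4}\Bigr).$$

The ray from the probe through this marker hits the target. Two markers of one layer have threshold exactly $a_C$. For sites $r\prec q$ on different levels, the depth of $q$ is at most $1/(16n)$ times that of $r$. Hence $\theta(r,q)$ differs from the x-coordinate of $q$ by at most $(n+1)/(16n-1)<\frac14$. This proves (∗). All coordinates have $O(n\log n)$ bits.

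The *span* of $q$ is the interval between its anchor and $\pi(q)$. By Lemma 1 and (∗), a non-special pair $r\prec q$ crosses if and only if $\pi(r)$ lies in the span of $q$.

**Walls.** We claim that every leaf order with fewer than $K$ crossings is regular. Consider a leaf that is lower than all leaves of a wall. It lies outside the zone of the wall, and it lies on the same side of the zone as of the wall. Otherwise it would cross all $K$ leaders of one half.

Number the walls $W_1,\dots,W_m$ as in the reference order. Then the zone of $W_j$ is filled by leaves of $W_1,\dots,W_j$. We show by induction that $W_j$ occupies the last position of its zone and extends at most $jM$ positions beyond it. Earlier walls can cover only the first $(j-1)M$ positions of this zone. So $W_j$ covers at least the last $2K-jM>0$ positions. As it has $2K$ consecutive leaves, the induction step follows.

The walls therefore appear as in the reference order, and every light leaf lies in the window of its gap. Every vertex with walls below both children has its reference rotation. So each probe is next to its inner wall, and each tuple is in its home or away gap. The middle windows contain no position, and the windows of a constraint have room for only $M-1$ tuples and one tuple. This proves the claim.

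Conversely, in a regular order we can embed the walls so that their leaders cross nothing. Embed each half from the outside in. Give each leaf the end of the remaining range of positions that is farther from the anchor. Then no span contains a lower leaf of the same half.

Relative to the reference order, only inner walls move, each by less than $M\le K$ to the right. Thus the span of a wall leaf stays within its own half, except that spans of a right inner wall may reach into the left inner wall. That wall is higher, so this causes no crossing.

**Counting Crossings.** Consider a regular order. There are four kinds of pairs $r\prec q$ of light leaves. We write $[\cdot]$ for the indicator of a condition.

(a) *The site $q$ is a pad.* Its span contains exactly one lower leaf, the probe in its gap. Such pairs give $\sum_e(D_e-1)$ crossings.

(b) *The pair is special.* In a left constraint, a home marker of value $w$ crosses its probe if and only if $w\ge z_e$. The away marker does so if and only if $w<z_e$. In a right constraint the conditions are $w\le z_e$ and $w>z_e$. Since every value occurs $M/D_e$ times, wire $e$ contributes
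$$M+M/D_e-2+2[w_e^-<z_e]+2[w_e^+>z_e].$$

(c) *Both are markers of one constraint $C$.* Their anchors lie between the home and away windows. So they cross exactly if they share a gap and the lower one is closer to the wrapped tree. Each tuple can therefore be embedded without internal crossings.

Now take two home tuples. Any two layers cause exactly one crossing between them that involves both layers. Of a layer and its twin, exactly one has its two markers cross. The two tuples thus cross $\binom{d_C}2+d_C/2=d_C^2/2$ times, and $C$ contributes $\binom{M-1}2d_C^2/2$.

(d) *Any other pair.* Here $r$ and $q$ lie in different layers and different gaps, and the anchor of $q$ is not in the interior of the window of $r$. Whether they cross depends only on their layers and gaps. The number of sites of each layer in each gap is the same in all regular orders. Hence these pairs contribute a constant.

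Let $k$ be the sum of all constant terms. It is computable in polynomial time, and $k\le\binom{n_0}2<K$. With the best embeddings of walls and tuples, a regular order has exactly
$$k+2\sum_e\bigl([w_e^-<z_e]+[w_e^+>z_e]\bigr)$$
crossings. So $k$ crossings suffice if and only if some selection has $w_e^+\le w_e^-$ for all $e$, that is, if and only if $H$ is 3-colorable.

**Size of the Parameter.** For po-leaders we have $n_0=O(N)$ and thus $k=O(N^2)$.

For s-leaders, (a), (b), and (c) contribute $O(M^2Nb)$. The span of a home marker stays within its home window, so it contributes nothing to (d). In a crossing of kind (d), the site $q$ is therefore one of the $2d_C$ probes and away markers of some constraint $C$, and $r$ lies in the tree wrapped by $C$. All markers in that tree are higher than $q$, so $r$ is a probe.

If $C$ is a link, then $r$ is one of the $4p$ probes of links, since all other probes are higher. Otherwise $r$ is one of the $O(N/g)$ probes of the group of $C$. Altogether,
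$$k=O(M^2Nb+p^2+N^2/g)=O(N^2/\log^2N).\qquad∎$$

### 3.2 Few Undecided Pairs

Our algorithms pass the sides of outside sites down the tree. In its simplest form, this already improves the FPT algorithm of [1]. In our notation, $r\prec q$ is undecided if $\theta(r,q)\in[1,n]$. Let $Z$ be the set of sites that occur as the higher site of an undecided pair, and let $h=|Z|$. Then $h\le u$, and $u$ can be $n-1$ while $h=1$.

**Proposition 3.** *For both leader types, a drawing with the minimum number of crossings can be computed in $O(2^h(h+1)n^2)$ time.*

*Proof.* If $r\prec q$ and $q\notin Z$, then by Lemma 1 a crossing depends only on the rotation of their lowest common ancestor. We count these crossings for all vertices and rotations in $O(n^2)$ time.

Consider a vertex $v$, an offset $i$, and a map $\tau\colon Z\setminus S_v\to\{-1,1\}$. Let $F(v,i,\tau)$ be the minimum, over all embeddings of $T(v)$ at offset $i$, of the number of crossings within $S_v$ plus the number of pairs $r\prec q$ with $r\in S_v$, $q\in Z\setminus S_v$, and $\delta_{r,\pi(r)}(q)\ne\tau(q)$.

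For a leaf we evaluate this directly. For an inner vertex we try both rotations. A rotation determines the offsets of the children and extends $\tau$ for each of them. We add their two values and the precomputed count. Each of the $O(2^hn^2)$ entries takes $O(h+1)$ time. ∎

### 3.3 FPT Algorithm

In general there are too many assignments of sides. With at most $k$ crossings, however, all leaders of a subtree split the higher outside sites in almost the same way. We store these splits exactly for the roughly $\sqrt k$ lowest leaders. For the other leaders we store one common prediction of the sides and pay whenever the prediction changes.

Two maps to $\{-1,0,1\}$ *clash* at $q$ unless they take the same nonzero value at $q$.

**Lemma 4.** *Let $r$ be a site, let $Q$ be a set of sites higher than $r$, and let $f\colon Q\to\{-1,0,1\}$. Call $x\in[n]$ close if $\delta_{r,x}$ and $f$ clash at no more than $k$ sites of $Q$. Then one set of at most $2k$ sites contains all clashes of all close positions. Moreover, the close positions yield at most $4k+1$ restrictions of $\delta_{r,x}$ to $Q$. Both can be computed in $O((k+1)n)$ time.*

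*Proof.* If close positions exist, take the sites that clash for the smallest or the largest one. There are at most $2k$ of them. By monotonicity, no other site clashes for any position in between. Each of the $2k$ signs changes at most twice as $x$ grows, which gives at most $4k+1$ restrictions. One sweep over $x$ finds all close positions. ∎

**Theorem 5.** *Given a geophylogeny on $n$ taxa and an integer $k\ge0$, we can find a drawing with at most $k$ crossings, or report that none exists, in $2^{O(\sqrt k\log k)}n^3$ time, for both s- and po-leaders. In particular, the time is $O(n^3)$ for every fixed $k$.*

*Proof.* Put $t=\lfloor\sqrt k\rfloor+1$, so that $k/t<t\le k+1$.

**States.** Let $A_v$ consist of the $t$ lowest sites of $S_v$, or all of them if there are fewer. Let $B_v=S_v\setminus A_v$. For $r\in S_v$ put $Q_v(r)=\{q\notin S_v: r\prec q\}$, and let $Q_v=\bigcup_{r\in B_v}Q_v(r)$. A *pattern* of $r$ at $v$ is the restriction of some $\delta_{r,x}$ to $Q_v(r)$.

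A *state* $\xi$ of $v$ consists of

- an offset $i$,
- a pattern $f_r$ for each $r\in A_v$, and
- a *prediction* $\tau\colon Q_v\to\{-1,1\}$.

An embedding of $T(v)$ at offset $i$ *fits* $\xi$ if $\delta_{r,\pi(r)}$ restricts to $f_r$ for all $r\in A_v$. For a set $B$ of sites, let $\operatorname{err}(B,\tau)$ count the pairs $r\prec q$ with $r\in B$, with $q$ in the domain of $\tau$, and with $\delta_{r,\pi(r)}(q)\ne\tau(q)$. The *cost* of the embedding is
$$\operatorname{cr}(S_v)+\operatorname{err}(B_v,\tau),$$
where $\operatorname{cr}(S_v)$ counts the crossings within $S_v$. At the root, the cost is the total number of crossings.

**Recurrence.** Fix a state $\xi$ and a rotation of $v$. Let $c$ be a child of $v$ with sibling $c'$. Note that $A_v\cap S_c\subseteq A_c$ and $B_c\subseteq B_v$. Extend $\tau$ to a map $\tau^c$ by giving all sites of $S_{c'}$ their side at $c$.

A state $\xi_c$ of $c$ is *compatible* if it has the offset dictated by $i$ and the rotation, and its patterns extend $f_r$ for all $r\in A_v\cap S_c$. Let $\tau_c$ be its prediction. We define two numbers.

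- $\gamma_c$ counts the pairs $r\prec q$ at which the pattern of $r$ in $\xi_c$ differs from $\tau^c$, where either $r\in A_c$ and $q\in S_{c'}$, or $r\in A_c\setminus A_v$ and $q\notin S_v$.
- $\beta_c$ counts the pairs $r\prec q$ with $r\in B_c$, $q\in Q_c$, and $\tau_c(q)\ne\tau^c(q)$.

Embeddings of the two children that fit compatible states combine to an embedding that fits $\xi$. By Lemma 1, its cost is
$$\sum_c\bigl(\operatorname{cr}(S_c)+\gamma_c+\operatorname{err}(B_c,\tau^c)\bigr).$$
Furthermore,
$$\operatorname{err}(B_c,\tau^c)\le\operatorname{err}(B_c,\tau_c)+\beta_c.\tag{1}$$
We therefore compute
$$F(v,\xi)=\min_{\text{rotation}}\ \sum_c\ \min_{\xi_c}\bigl(F(c,\xi_c)+\gamma_c+\beta_c\bigr),$$
where $\xi_c$ ranges over a list of compatible states described below. For a leaf, $F$ is $0$ if its position $i$ fits the state and $\infty$ otherwise.

By induction and (1), every finite value $F(v,\xi)$ comes with a fitting embedding of at most that cost. This holds for any choice of lists.

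**Canonical States.** Now fix a leaf order $\pi$ with at most $k$ crossings. Call $q\notin S_v$ *unanimous* at $v$ if all $r\in S_v$ with $r\prec q$ give it the same nonzero sign $\delta_{r,\pi(r)}(q)$. The *canonical state* of $v$ has the offset and patterns given by $\pi$. It predicts the common sign for a unanimous site, and the true side for every other site.

Canonical states are compatible, and they satisfy (1) with equality. To see this, let $q\in Q_c$. If $q$ is not unanimous at $c$, then it either lies in $S_{c'}$ or is not unanimous at $v$. In both cases $\tau_c(q)$ and $\tau^c(q)$ are its true side. So if these two values differ, then $q$ is unanimous at $c$. Every $r\in B_c$ below $q$ then agrees with $\tau_c(q)$ and disagrees with $\tau^c(q)$, as required.

Hence the value at the root is at most $k$, provided that the lists contain the canonical states. It remains to construct short lists with this property without knowing $\pi$.

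**Seeds.** Let $r_v$ be the lowest site of $S_v$. The *seed* of a state consists of its offset and the pattern of $r_v$. Let $\nu(x)$ count the sites $q\in S_v\setminus\{r_v\}$ with $\delta_{r_v,x}(q)=-1$.

In the canonical state, exactly $\pi(r_v)-i$ leaves of $S_v$ are left of $r_v$. By Lemma 1, this differs from $\nu(\pi(r_v))$ by at most $k$. We list the seeds arising from all pairs $(i,x)$ with $|x-i-\nu(x)|\le k$. There are at most $(2k+1)n$ of them.

**Completing a Seed.** We complete every listed seed by the following procedure, which we analyze for the canonical one. Let $f$ be its pattern. For each of the $k+1$ lowest sites $r$ of $S_v$, or all if there are fewer, apply Lemma 4 to $r$, $Q_v(r)$, and $f$.

If $\delta_{r,\pi(r)}$ clashes with $f$ at $q$, then one of the two signs differs from the side of $q$. So the leader of $q$ crosses that of $r$ or that of $r_v$. Hence $\pi(r)$ is close, and we obtain at most $4k+1$ candidates for each pattern $f_r$ with $r\in A_v$. Let $E$ be the union of the sets given by the lemma, so $|E|\le2k(k+1)$.

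Consider $q\in Q_v\setminus E$. Those of the $k+1$ lowest sites that lie below $q$ include $A_v$, and they all give $q$ the nonzero sign $f(q)$. If they are all the sites of $S_v$ below $q$, then $q$ is unanimous. Otherwise there are $k+1$ of them. Then the side of $q$ is $f(q)$, since $\pi$ has at most $k$ crossings. In both cases,
$$\tau(q)=f(q)=f_r(q)\qquad\text{for all } r\in A_v.$$

Next, suppose that $f_r(q)\ne\tau(q)$ for some $r\in A_v$ and $q\in Q_v$. Then $q$ is not unanimous, so $\tau(q)$ is its side and the two leaders cross. If $Q_v\neq\emptyset$, then $|A_v|=t$, and some $r\in A_v$ has at most $k/t<t$ such sites $q$.

Thus $\tau$ arises from one of the patterns $f_r$ by overwriting fewer than $t$ entries, all in $E$. Trying all possibilities gives at most
$$\kappa=(4k+1)^t\cdot t\cdot\bigl(4k(k+1)+1\bigr)^t=(k+2)^{O(t)}$$
states per seed. The canonical state is among them.

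**Running Time.** Given a state and a rotation of $v$, we need to try only few seeds of a child $c$. Its offset is determined. Apply Lemma 4 to $r_c$, to $Q_c(r_c)$, and to the map that equals $f_{r_v}$ outside $S_v$ and $\tau^c$ on $S_{c'}$. For canonical states, every clash gives a crossing with the leader of $r_c$ or $r_v$. So at most $4k+1$ seeds remain, and we try their compatible completions.

There are $O(n)$ vertices with at most $(2k+1)n\kappa$ states each. Each state considers $O((k+1)\kappa)$ child states. Checking compatibility and computing $\gamma_c$ and $\beta_c$ takes $O(tn)$ time, by scanning the sites in order of height. Constructing the lists takes no longer, up to a factor polynomial in $k$. The total is $(k+2)^{O(t)}n^3$. ∎

Trying $k=0,1,2,\dots$ yields an optimal drawing within the same bound, where $k$ is now the optimum. By Theorem 2, the exponent is optimal up to a constant factor for s-leaders, assuming ETH.

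### 3.4 Approximation Scheme

When many crossings are needed, we split the tree at an edge and estimate the effect of the lower part from a sample. An additive estimate is not enough, because a site may lie on the correct side of almost all leaders. For such a site we overestimate the cost of the wrong side.

**Lemma 6.** *Let $0<\varepsilon\le1$ and let $A$ be a set of sites. In $n^{O(\varepsilon^{-4}\log^2n)}$ time we can list functions $\hat c(q,s)$, for $q\notin A$ and $s\in\{-1,1\}$, with the following property. For any positions $x_r\in[n]$, $r\in A$, put*
$$c(q,s)=|\{r\in A: r\prec q,\ \delta_{r,x_r}(q)\ne s\}|.$$
*Then some listed function satisfies, for all $q$, $s$, and $s'$,*
$$c(q,s')-\hat c(q,s')\le(1+\varepsilon)\,c(q,s)-\hat c(q,s).\tag{2}$$

*Proof.* Put $\alpha=\varepsilon/9$ and $\eta=\varepsilon\alpha/2$. For a site $q$, let $w=w(q)$ be the number of sites of $A$ below it. If $w=0$, set $\hat c(q,\cdot)=0$. In general we have $c(q,s)\le w\le c(q,-1)+c(q,1)$.

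For $0\le j\le\lceil\log_2n\rceil$, let $A_j$ consist of the $\min(2^j,|A|)$ lowest sites of $A$. Draw $\ell=O(\eta^{-2}\log n)$ independent uniform samples from each $A_j$. For $q$, take the least $j$ with $2^j\ge w$, so that $|A_j|\le2w$. Let $\tilde c(q,s)$ be $|A_j|/\ell$ times the number of samples from $A_j$ that are counted by $c(q,s)$.

By Hoeffding's inequality, $|\tilde c(q,s)-c(q,s)|>\eta w$ has probability at most $2e^{-\ell\eta^2/2}$. By a union bound, some choice of samples has error at most $\eta w(q)$ for all $q$ and $s$. We enumerate all choices of samples and of their positions. There are $n^{O(\ell\log n)}$ of them.

For each choice we define $\hat c$ as follows. If $\tilde c(q,s_0)\le2\alpha w$ for some side $s_0$, fix one such side and put $\hat c(q,s_0)=0$ and $\hat c(q,-s_0)=w$. Otherwise put $\hat c(q,\cdot)=\tilde c(q,\cdot)$.

We verify (2) for a good choice of samples. It is trivial for $s'=s$, so let $s'=-s$.

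- If there is no side $s_0$, then $c(q,s)\ge\alpha w$. The two estimation errors sum to at most $2\eta w\le\varepsilon c(q,s)$.
- If $s=s_0$, the left-hand side of (2) is at most $0$ and the right-hand side is at least $0$.
- If $s'=s_0$, then $c(q,s')\le3\alpha w$ and $c(q,s)\ge(1-3\alpha)w$. Now (2) follows from $3\alpha\le(1+\varepsilon)(1-3\alpha)-1$. ∎

**Theorem 7.** *For $0<\varepsilon\le1$ and both leader types, a drawing with at most $1+\varepsilon$ times the minimum number of crossings can be computed deterministically in $n^{O(\varepsilon^{-4}\log^3n)}$ time.*

*Proof.* A *label* of a vertex is an offset in $[n]$, together with a rotation if the vertex is inner. Let $X$ be a connected set of vertices of $T$. We consider labelings $\mu$ of $X$ in which the offset of each child is the one dictated by its parent, whenever both lie in $X$.

Let $P_X(\mu)$ count the pairs $r\prec q$ such that $X$ contains $r$ and the lowest common ancestor of $r$ and $q$, and such that these two labels imply a crossing by Lemma 1. Suppose also that each label of each vertex has a cost, possibly infinite, and let $U(\mu)$ be the sum of these costs.

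We recursively compute a labeling $\mu'$ that satisfies, for every $\mu$ of finite cost,
$$U(\mu')+P_X(\mu')\le U(\mu)+(1+\varepsilon)P_X(\mu).\tag{3}$$
The theorem is the case $X=V(T)$ in which $U$ only forces the root to have offset $1$.

If $|X|=1$, take a cheapest label. Otherwise, since $T$ has maximum degree three, some edge splits $X$ into parts with at most $\frac34|X|$ vertices each. Let $Y$ be the lower part, $v$ its top vertex, and $Z$ the upper part. Let $A$ be the set of leaves of $T$ in $Y$. Let $Q$ contain the sites outside $S_v$ whose lowest common ancestor with $v$ lies in $Z$.

A labeling of $Z$ gives each $q\in Q$ a side $s_q$ at $v$. A labeling of $Y$ gives positions to $A$, and hence a function $c$ as in Lemma 6. We have
$$P_X=P_Y+P_Z+\sum_{q\in Q}c(q,s_q).$$

For every offset $i$ of $v$ and every function $\hat c$ from Lemma 6, we do the following.

1. Solve $Z$, allowing only labels of the parent of $v$ that give $v$ the offset $i$. Add the costs $\hat c(q,s_q)$, each of which depends on a single rotation. Let $s'_q$ be the resulting sides.
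2. Solve $Y$, forcing $v$ to have offset $i$. Add the exact costs $\sum_{q\in Q}c(q,s'_q)$, which form a sum of costs of single leaf positions.

We return the best combined labeling. To prove (3), fix $\mu$, with its sides $s_q$ and its function $c$. Consider the iteration that uses the offset of $v$ in $\mu$ and a function $\hat c$ satisfying (2). Let $\mu'$ be its result, with function $c'$. By induction,
$$U(\mu'|_Z)+P_Z(\mu')+\sum_q\hat c(q,s'_q)\le U(\mu|_Z)+(1+\varepsilon)P_Z(\mu)+\sum_q\hat c(q,s_q),$$
$$U(\mu'|_Y)+P_Y(\mu')+\sum_qc'(q,s'_q)\le U(\mu|_Y)+(1+\varepsilon)P_Y(\mu)+\sum_qc(q,s'_q).$$
Adding these inequalities and applying (2) to every $q\in Q$ gives (3).

The recursion has depth $O(\log n)$, and each call makes $n^{O(\varepsilon^{-4}\log^2n)}$ further calls. ∎

## 4 Discussion and Open Problems

For s-leaders, the best possible dependence on the number of crossings is $2^{\Theta(\sqrt k\log k)}$, assuming ETH. For po-leaders we have not closed the gap between $\sqrt k$ and $\sqrt k\log k$ in the exponent. Our reduction gains its logarithm by placing the markers right next to the site of their probe, where a straight leader can still pass them on either side. A po-leader does not allow this, and we suspect that time $2^{O(\sqrt k)}n^{O(1)}$ is achievable for po-leaders.

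Theorem 7 shows that crossing minimization is not APX-hard unless every problem in NP can be solved in quasi-polynomial time. Whether there is a polynomial-time approximation scheme, or even a constant-factor approximation in polynomial time, remains open.

Finally, the cubic factor in Theorem 5 comes from spending linear time on each of quadratically many states. Range counting might reduce it. We have not implemented our algorithms, and a comparison with the integer linear program of [1] on instances with few crossings would be of interest.
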